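\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sL}{\mathsf L}
\newcommand{\sA}{\mathsf A}
\newcommand{\sV}{\mathsf V}
\newcommand{\K}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\barA}{\overline A}
\newcommand{\w}{\mathfrak w}
\newcommand{\Gal}{\mathfrak G}
\newcommand{\graph}{[\overline{\tau_N}]}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
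\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theoremintro}{Theorem}

\title{Weight decomposition for toroidal abelian fibrations\\ of arbitrary torus rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a weight decomposition of the relative Chow motive of a toroidal compactification of a principally polarized abelian scheme over $\mathbb C$, with no restriction on the torus rank. The associated filtration is canonical, lifts the perverse filtration, and extends the weight filtration of Bae, Feusi, Iribar L\'opez and Molcho, as they conjectured. For flat families it is multiplicative up to a sharp defect, which measures the failure of $\delta$-regularity. The weights are those of a boundary correction of the multiplication by $N$ map. We show that the uncorrected map need not even be quasi-polynomial in $N$.
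\end{abstract}

\tableofcontents

\section{Introduction}

The relative Chow motive of an abelian scheme splits into eigenspaces of multiplication by $N$ \cite{Bea86,DM91}. Let $\X_g'\to\A_g'$ be Mumford's partial compactification of the universal principally polarized abelian variety, whose fibers have torus rank at most one. Let $\overline{\tau_N}$ be the closure of the graph of multiplication by $N$. For this family, Bae, Feusi, Iribar L\'opez and Molcho \cite[Theorem 2]{BFIM} proved three statements:
\begin{enumerate}[label=(\roman*)]
\item The transposed correspondence $\graph^t$ is polynomial in $N$.
\item Its coefficients are orthogonal projectors which lift the decomposition theorem.
\item The filtration of the Chow ring by the degree in $N$, called the weight filtration, is multiplicative.
\end{enumerate}
They conjecture that the weight filtration extends to an exhaustive filtration for every flat toroidal partial compactification $\overline\X_g\to\overline\A_g$ with smooth source and target \cite[Conjecture 3]{BFIM}.

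In this paper we prove the conjecture for projective families over $\mathbb C$, and determine what becomes of (i)--(iii) in higher torus rank. We work with a \emph{toroidal abelian fibration} $\pi:X\to B$ of relative dimension $g$, acted on by a semi-abelian scheme $G\to B$ (Definition \ref{def:fib}). This covers all toroidal partial compactifications $\overline\X_g\to\overline\A_g$, with or without level structure, for which both spaces are smooth, $\pi$ is representable and projective, and the base has quasi-projective coarse space. Neither flatness nor $\delta$-regularity is part of the definition.

\subsection{Motivic decomposition}

For $b\in B$, the group $G_b$ is an extension of an abelian variety $A_b$ by a torus. A point $x\in X_b$ has a well-defined image $q(x)$ in $A_b$ modulo periods and torsion. We say that a correspondence is \emph{linked of slope $N$} if it is equivariant and supported where $q(x)=Nq(y)$; see \S\ref{sec:linked} for the precise definition. The basic example is $\graph^t$.

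Let $\K_k$ be the perverse cohomology sheaf of $R\pi_*\QQ$ in degree $k+\dim B$.

\begin{theoremintro}\label{thm:dec}
Let $\pi:X\to B$ be a toroidal abelian fibration.
\begin{enumerate}[label=(\alph*)]
\item There are linked correspondences $\Gamma_N\in\CH_{\dim X}(X\times_BX)$ of slope $N$, equal to $\graph^t$ over a fixed dense open subset of $B$, such that
\[
\Gamma_N=\sum_kN^k\,\w_k\qquad\text{for all }N\geq1.
\]
The $\w_k$ are finitely many orthogonal projectors whose sum is the diagonal, and $h_k(X):=(X,\w_k,0)$ has realization $\K_k[-k-\dim B]$. If $\pi$ is flat, then $0\le k\le 2g$.
\item The \emph{weight filtration} $W_kh(X):=\bigoplus_{i\le k}h_i(X)$ does not depend on the choice of the $\Gamma_N$. It is preserved by every linked correspondence of degree zero. These include $\graph^t$ and $\graph$, as well as pullback and pushforward along toroidal modifications of $X$.
\item Two linked correspondences of degree zero which agree on $\K_k$ agree on $\gr_k^Wh(X)$. In particular, $\gr^W_kh(X)$ decomposes canonically according to the supports of $\K_k$, and $\graph^t$ acts by $N^k$ on the summand with support $B$.
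\item For $U\subset B$ open, restriction maps $W_k\CH^*(X)$ onto $W_k\CH^*(X_U)$. For $\X_g'\to\A_g'$, the filtration $W_\bullet$ is the one of \cite{BFIM}.
\end{enumerate}
\end{theoremintro}

Thus every class $\alpha\in\CH^*(X)$ has a finite weight, namely the degree of $\Gamma_N(\alpha)$ in $N$, and this weight is intrinsic.

Part (a) contains the Corti--Hanamura conjecture \cite{CH00} for $\pi$. Motivic decompositions of compactified Kuga families go back to Gordon--Hanamura--Murre \cite{GHM03}, and Wildeshaus \cite{Wil17} has a general theory of intermediate extensions for motives of abelian type. We do not regard the mere existence of some decomposition as the new point. In Wildeshaus's theory the summands are determined up to isomorphism, which does not single out a filtration of the Chow groups. What Theorem \ref{thm:dec} adds is the relation to multiplication by $N$ and the rigidity statements (b) and (c).

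\subsection{Multiplicativity}

Let $\delta(b)$ be the torus rank of $G_b$, and define the \emph{defect}
\[
\varepsilon:=\max_{b\in B}\big(\delta(b)-\codim\overline{\{b\}}\big)\ \geq 0 .
\]
It vanishes exactly when $G$ is $\delta$-regular in the sense of Ng\^o \cite{Ngo10}. For a toroidal compactification, it is positive as soon as one boundary divisor has torus rank at least two.

\begin{theoremintro}\label{thm:mult}
Suppose that $\pi$ is flat.
\begin{enumerate}[label=(\alph*)]
\item For any number of factors, we have
\[
W_{k_1}\CH^*(X)\cup\cdots\cup W_{k_s}\CH^*(X)\subseteq W_{k_1+\cdots+k_s+\varepsilon}\CH^*(X),
\]
where $\cup$ is the intersection product. The same bound holds for the morphism $h(X)^{\otimes s}\to h(X)$ given by the small diagonal.
\item For every value of $\varepsilon$ there is a fibration for which the bound is attained with $s=2$.
\item Let $\pi$ be a toroidal compactification such that $B$ is projective and the boundary of $X$ has simple normal crossings. Then $W_\bullet\CH^*(X)$ is multiplicative if and only if $\varepsilon=0$.
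\end{enumerate}
\end{theoremintro}

Maulik--Shen--Yin \cite{MSY25,MSY26} proved multiplicativity for dualizable abelian fibrations, and (iii) is deduced from their theorem. Their axioms require full support and a Fourier--Mukai equivalence over the whole base, and are verified using $\delta$-regularity. Our argument needs none of these assumptions.

By (a), the classes $\alpha$ with $\alpha\cup W_j\subseteq W_{j+k}$ for all $j$ form a canonical multiplicative filtration for every flat $\pi$. Its $k$-th step lies between $W_{k-\varepsilon}$ and $W_k$.

\subsection{The closure of the graph}

Our last result compares $\Gamma_N$ with the uncorrected class $\graph^t$.

\begin{theoremintro}\label{thm:graph}
\begin{enumerate}[label=(\alph*)]
\item Let $\overline\X_g\to\overline\A_g$ be a flat toroidal partial compactification as above, which agrees with $\X_g'\to\A_g'$ outside codimension two in the base. Then one can take $\Gamma_N=\graph^t$, and (i)--(iii) hold as stated.
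\item There is a flat toroidal abelian fibration with $g=2$ for which $\graph$ does not agree with a polynomial in $N$ on any infinite set of integers.
\end{enumerate}
\end{theoremintro}

The example in (b) has an intersection number with irrational asymptotics. It was suggested by the limits of $N^{-2}[N]^*\theta$ studied in \cite{BBHJ}.

\subsection{Idea of the proofs}

To obtain a canonical filtration we must show that correspondences cannot raise the weight. For arbitrary correspondences this is a form of Beauville's vanishing conjecture, which is open. Linked correspondences are a class small enough for the vanishing to be provable, and large enough to contain both $\graph$ and the projectors.

We filter linked classes by their support in $B$. At the generic point $b$ of a support, they factor through the abelian variety $A_b$. There they are generated by multiplications, translations, and first Chern classes of degree zero line bundles. The main difficulty is that relations between these operators must hold modulo \emph{linked} classes with smaller support; the excision sequence gives no such control. We obtain the relations from the Poincar\'e bundle, as in \cite{DM91}, and control the error terms with a support argument of Arinkin \cite{Ari13,AF16}.

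The generators of each graded piece are then detected by the homology of $X_b$. Hence bounds on the stalks of $\K_k$ give vanishing statements in Chow groups. The usual support condition for perverse sheaves gives Theorem \ref{thm:dec}(b). A sharper bound, valid for flat $\pi$, gives Theorem \ref{thm:mult}.

\subsection{Future directions}

Our proof uses equivariant resolution of singularities, so unlike \cite{BFIM} it is limited to characteristic zero. It gives no closed formula for $\Gamma_N-\graph^t$. Finally, only the filtration is shown to be canonical, and we do not know whether it has a preferred splitting in general.

\subsection{Structure of the paper}

Linked classes are introduced in \S\ref{sec:fib}. In \S\ref{sec:strata} we describe them at the generic point of a support. Theorems \ref{thm:dec}, \ref{thm:mult} and \ref{thm:graph} are proved in \S\ref{sec:dec}, \S\ref{sec:mult} and \S\ref{sec:graph}.

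\subsection*{Conventions}
\begin{itemize}
\item The base field is $\mathbb C$. Chow groups and (co)homology have $\QQ$-coefficients, and homology is Borel--Moore homology.
\item For $Y,Y'$ smooth and projective over $B$, a correspondence $\gamma\in\CH_{\dim Y+e}(Y\times_BY')$ goes from $Y$ to $Y'$ and has \emph{degree} $e$. It acts on the direct images of $\QQ$ \cite{CH00}, hence on their costalks: $\gamma:H_m(Y_z)\to H_{m+2e}(Y'_z)$ for closed points $z\in B$.
\item Correspondences act on each factor of a fiber product. We write this action as $(u_1\otimes\cdots\otimes u_s)\gamma$. For $s=2$ it equals $u_2\gamma u_1^t$.
\item Resolutions are functorial for smooth morphisms \cite{Kol07}, so actions of smooth group schemes lift to them.
\item We use the decomposition theorem and the relative hard Lefschetz theorem \cite{BBDG} freely.
\end{itemize}

\section{Toroidal abelian fibrations}\label{sec:fib}

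\subsection{The setting}

Let $B$ be a smooth connected quasi-projective variety. Let $G\to B$ be a semi-abelian scheme of relative dimension $g$ which is a principally polarized abelian scheme over a dense open subset $B^\circ$. For $b\in B$ we write
\[
0\to T_b\to G_b\to A_b\to0
\]
for the Chevalley decomposition, and $\bar b$ for a geometric point over $b$.

\begin{definition}\label{def:fib}
A \emph{toroidal abelian fibration} is a projective morphism $\pi:X\to B$ from a smooth connected variety, with an action of $G$ and an equivariant identification $X|_{B^\circ}=G|_{B^\circ}$. We require each $X_{\bar b}$ to have a finite Galois-stable stratification such that:
\begin{enumerate}[label=(\alph*)]
\item The closure of a stratum is a union of strata.
\item Each stratum $O$ is isomorphic to a semi-abelian variety. The group $G_{\bar b}$ acts on it by translations, through a homomorphism which induces an isogeny $A_{\bar b}\to A_O$ of abelian parts.
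\end{enumerate}
\end{definition}

\begin{example}
Toroidal compactifications have this form by construction \cite[\S VI.1]{FC90}, \cite{Pin90}. Let $b$ lie in the stratum of a cone $\sigma$. The strata of $X_{\bar b}$ are indexed by the cones $\sigma'$ over $\sigma$, modulo the period lattice. The stratum of $\sigma'$ is $(G_{\bar b}\times T_\sigma)/T_{\sigma'}$, where $T_\sigma$ and $T_{\sigma'}\subset T_{\bar b}\times T_\sigma$ are the tori spanned by the two cones.
\end{example}

\begin{remark}\label{rmk:stack}
Our results extend to representable $\pi$ over a smooth separated Deligne--Mumford stack $B$ with quasi-projective coarse space. Such a $B$ is a quotient stack \cite[Theorem 4.4]{Kre09}. Hence some vector bundle over $B$ contains an open quasi-projective scheme $B'$ whose complement has arbitrarily large codimension. Base change to $B'$ preserves our hypotheses, the perverse degrees, and the Chow groups of the fiber powers under consideration. We call a class linked if its pullback to some $B'$ is linked. Any two choices of $B'$ are smoothly dominated by a third, so the choice does not matter.
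\end{remark}

\begin{lemma}\label{lem:extend}
Let $V$ be a smooth variety over $B$, and let $V^\circ\subset V$ be dense and open.
\begin{enumerate}[label=(\alph*)]
\item Commutative extensions of $G$ by $\Gm$ over $V^\circ$, and isomorphisms between them, extend uniquely over $V$.
\item Suppose that $G$ acts on $V$ and preserves $V^\circ$. Let $L$ be a line bundle on $V$. A lift of the action to $L|_{V^\circ}$ extends to $L$. The same holds for a weight one action of an extension of $G$ by $\Gm$ which is defined over the target of an invariant morphism from $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
All these data are line bundles on the smooth varieties $G^n\times_BV$, rigidified along the unit section, and isomorphisms between them which respect the rigidifications. The line bundles extend by smoothness. Since $G\to B$ has geometrically integral fibers, the divisor of an isomorphism given over $V^\circ$ is pulled back from $V$. It vanishes because of the rigidifications. The required identities hold because they hold on a dense open subset.
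\end{proof}

\subsection{Equivariant classes}

By a \emph{$G$-scheme} we mean a scheme $S$, projective over $B$, on which $G$ acts with affine stabilizers. It need not dominate $B$. Let $\tau$ be the Baum--Fulton--MacPherson map \cite[\S18.3]{Ful98}. We define
\[
\sC(S)\subset\CH_*(S)
\]
as the span of the classes $\tau(\cF)$ of equivariant coherent sheaves $\cF$. It is preserved by equivariant pushforward.

A \emph{basic class} is a class $f_*\big(c_1(L_1)\cdots c_1(L_n)\cap[V]\big)$. Here $V$ is a smooth connected $G$-scheme, the $L_i$ are equivariant line bundles, and $f:V\to S$ is equivariant and generically finite onto its image.

\begin{lemma}\label{lem:C}
\begin{enumerate}[label=(\alph*)]
\item If $V$ is smooth, then $\sC(V)$ is a graded subring of $\CH^*(V)$. It is the span of the Chern characters of equivariant sheaves.
\item The space $\sC(S)$ is the span of the basic classes. In particular it is graded.
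\item Let $S_1,S_2\to Y$ be morphisms of $G$-schemes with $Y$ smooth. The refined intersection product maps $\sC(S_1)\otimes\sC(S_2)$ to $\sC(S_1\times_YS_2)$.
\item Let $\xi\in\sC(S)$ have dimension $n$, and let $S^\circ\subset S$ be an invariant open subset of dimension at most $n$. Then $\xi$ is the sum of the closure of the cycle $\xi|_{S^\circ}$ and a class in $\sC(S\setminus S^\circ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By flat base change along $G\to B$, the $\Tor$ sheaves of equivariant sheaves are equivariant.

(a) It follows that the span $R$ of the Chern characters is a ring. The transposition splits $\Tor_i(\cF,\cF)$ into two equivariant eigensheaves, and the second Adams operation is given by
\[
\psi^2[\cF]=\sum_i(-1)^i\big([\Tor_i^+]-[\Tor_i^-]\big).
\]
So $R$ is stable under the operator which is $2^j$ on $\CH^j$, and is therefore graded. The kernel and cokernel of $\Omega_B|_V\to\Omega_V$ are the cohomology sheaves of the relative cotangent complex, so they are equivariant. Hence $\ch(\Omega_V)\in R$, and $\td(V)$ is a unit of $R$. Thus $\sC(V)=\td(V)R=R$.

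(b) Basic classes lie in $\sC(S)$ by (a). For the converse we use d\'evissage and induction on $\dim S$, and assume that $S$ is integral. By Rosenlicht's theorem, the generic orbit is a homogeneous space over the field of invariant rational functions. After a finite extension of this field, it has a point with diagonalizable stabilizer. Every equivariant sheaf on it is then a sum of equivariant line bundles.

Let $f:V\to S$ be a resolution of the corresponding finite cover. The equivariant sheaf $f_*\mathcal O_V$ is generically trivial, so $\sC(S)=f_*\sC(V)$ modulo equivariant classes from smaller invariant subsets. The line bundles on the generic orbit extend to $V$ by Lemma \ref{lem:extend}. By (a) and the localization sequence, their Chern characters span $\sC(V)$ modulo classes of the same kind.

(c) Riemann--Roch for the diagonal of $Y$ \cite[\S18.3]{Ful98} gives
\[
\sum_i(-1)^i\tau\big(\Tor_i^Y(\cF_1,\cF_2)\big)=\td(Y)^{-1}\cap\big(\tau(\cF_1)\cdot_Y\tau(\cF_2)\big).
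\]
The case $S_2=Y$ shows that $\sC(S)$ is a module over $\sC(Y)$ for every $G$-scheme $S$ over $Y$. We may therefore remove the Todd class.

(d) A basic class of dimension $n$ whose support meets $S^\circ$ has $\dim V=n$. It is thus a multiple of the closure of a component of $S^\circ$.
\end{proof}

Parts (c) and (d) will be used as follows. An intersection of invariant subvarieties can be computed on any invariant open set where it is proper, and the error is an equivariant class on the complement. Chern classes of equivariant line bundles are carried along by the projection formula.

\subsection{Linked classes}\label{sec:linked}

The Poincar\'e bundle extends to a biextension $\cP$ of $G\times_BG$ by $\Gm$. Over $b$, it is pulled back from the Poincar\'e bundle of a principal polarization of $A_b$ \cite[Chapter II]{FC90}. We identify $A_b$ with its dual. If $\Lambda_{\bar b}$ is the character lattice of $T_{\bar b}$, then
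\[
\operatorname{Ext}(G_{\bar b},\Gm)=\operatorname{coker}(\Lambda_{\bar b}\to A_{\bar b}).
\]

\begin{definition}
An \emph{admissible variety} is a smooth connected variety $Y$, projective over $B$, with an action $\mu$ of $G$ and a commutative extension $E$ of $G_Y$ by $\Gm$, such that $\mu^*E\cong p_1^*\cP+p_2^*E$ over $G\times_BY$. For a geometric point $y$ over $\bar b$, we write
\[
q(y)\in\operatorname{Ext}(G_{\bar b},\Gm)\otimes\QQ
\]
for the class of $E_y$.
\end{definition}

The biextension $\cP$ defines $q$ in the same way on $G$, and $q(a\cdot y)=q(a)+q(y)$. The kernel of $q$ on $A_{\bar b}$ is countable, so $Y$ has affine stabilizers. A toroidal abelian fibration is admissible, with $E$ extended from $B^\circ$ by Lemma \ref{lem:extend}.

\begin{definition}
Let $Y_1,\ldots,Y_s$ be admissible, and let $G$ act on $Y=Y_1\times_B\cdots\times_BY_s$ through positive integers $(n_1,\ldots,n_s)$. A closed invariant subset $S\subset Y$ is \emph{linked of type} $(n_1,\ldots,n_s)$ if
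\begin{equation}\label{eq:link}
q(y_1)/n_1=\cdots=q(y_s)/n_s
\end{equation}
at all its geometric points. The space of \emph{linked classes} $\sL(Y_1,\ldots,Y_s)\subset\CH_*(Y)$ is the sum of the images of $\sC(S)$, over linked sets $S$ of all types. For $s=2$, a linked class has \emph{slope} $t$ if it lies in the sum over the types with $n_1/n_2=t$.
\end{definition}

\begin{lemma}\label{lem:linked}
\begin{enumerate}[label=(\alph*)]
\item If $S$ is irreducible, it suffices to check \eqref{eq:link} at its generic point.
\item Linked classes are preserved by the action of linked correspondences on any factor. Slopes multiply under composition.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A multiple of $n_jE_1-n_1E_j$ is trivial on a dense open subset of a smooth alteration of $S$. By Lemma \ref{lem:extend}, it is trivial on the whole alteration.

(b) A linked class of a given type also has every multiple of that type. So we may arrange that $G$ acts in the same way on the common factor. The image of the fiber product of the two supports is then linked, and Lemma \ref{lem:C}(c) applies.
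\end{proof}

In particular, the small diagonals of $X$ are linked, and $\graph^t$ has slope $N$. For two fibrations with the same $G$, the closure of the diagonal of $G|_{B^\circ}$ has slope one.

\section{Weights along a stratum}\label{sec:strata}

Fix an irreducible closed subset $Z\subset B$ with generic point $b$, and put
\[
d=\codim Z,\qquad\delta=\delta(b),\qquad h=g-\delta .
\]
The letter $z$ denotes a general closed point of $Z$. Let $\sL_Z\subset\sL$ be the sum over the linked sets lying over $Z$, and set
\[
\sL_b:=\sL_Z\Big/\sum_{Z'\subsetneq Z}\sL_{Z'} .
\]
Linked correspondences act on these quotients. In this section we describe $\sL_b$ for products of $X$. The same constructions apply to finitely many fibrations under $G$ at once.

\subsection{The abelian part}

Let $O$ be a stratum of $X_{\bar b}$. The splittings of $E|_O$ over $T_{\bar b}$ form a torsor under $\Lambda:=\Lambda_{\bar b}$, which is trivial because $O$ is normal. A splitting descends $E|_O$ to an extension of $A_{\bar b}$, that is, to a morphism $O\to A_{\bar b}$ lifting $q$. This morphism factors through $A_O$. We choose the origin of $O$ so that $q$ vanishes on it, and put
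\[
\widetilde O:=A_{\bar b}\times_{A_O}O\ \subset\ A_{\bar b}\times X_{\bar b}.
\]
The two projections of a point of $\widetilde O$ have the same value of $q$.

Choose a finite Galois extension $F$ of the residue field of $b$, with group $\Gal$. We take it so large that all the tori above split, and that the groups $O$ and the components of the boundaries of the $\widetilde O$ are defined over $F$. Put $A:=A_b\otimes F$.

A stratum $O$ of minimal dimension is proper, so $A\to O$ is finite. Normalize the closure of the image of $O$ in $X$ in the function field of $A$, and let $\barA$ be a resolution of the result. It lies over $Z$ and has generic fiber $A$. By Lemma \ref{lem:extend}, the Poincar\'e bundle of $A$ makes $\barA$ admissible. Define an algebra and a right module over it by
\[
\sA:=\sL_b(\barA,\barA),\qquad\sV:=\sL_b(\barA,X).
\]
They act on $H_*(\barA_z)\cong\QQ[\Gal]\otimes H_*(A_z)$. The closure of $\widetilde O$ defines a linked correspondence $v_O$ from $\barA$ to $X$. It has slope one and degree $e_O:=\dim O-h$.

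A character $\lambda\in\Lambda$ gives an equivariant line bundle $L_\lambda\in\operatorname{Pic}^0(A)$, and hence a point of $A(F)$, again denoted by $\lambda$. The algebra $\sA$ contains the following elements:
\begin{itemize}
\item the graphs of the elements of $\Gal$;
\item the graph $[n]$ of multiplication by $n\geq1$;
\item the graph $t_\lambda$ of translation by $\lambda$;
\item the operator $\ell_\lambda$ of multiplication by $c_1(L_\lambda)$.
\end{itemize}
Divisors which do not dominate $Z$ are invariant, so $\ell_\lambda$ does not depend on the extension of $L_\lambda$ to $\barA$. By Lemma \ref{lem:C}(c,d), graphs act on basic classes in $\sL_b$ by composition with the corresponding morphisms of $A$. In particular,
\begin{equation}\label{eq:comm}
[n][n']=[nn'],\qquad[n]\,t_\lambda=t_\lambda^n\,[n],\qquad\ell_\lambda\,[n]=n\,[n]\,\ell_\lambda .
\end{equation}

\subsection{The Fourier relation}

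\begin{lemma}\label{lem:fourier}
\begin{enumerate}[label=(\alph*)]
\item The element $t_\lambda^m[n]\in\sA$ is a polynomial of degree at most $2h$ in $(m,n)\in\ZZ\times\ZZ_{>0}$.
\item There is a polynomial $\Theta(t)$, whose coefficients are correspondences of degree zero in $\sL(\barA,\barA)$, with the following property. For every $t\in\QQ_{>0}$, the class $\Theta(t)$ has slope $t$ and acts on $H_k(\barA_z)$ by $t^{2h-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a resolution of the closure of $A\times_FA\times_FA$ in $\barA\times_B\barA\times_B\barA$, with coordinates $(x_0,x,y)$. Let $p:V\to\barA\times_B\barA$ forget $x_0$. Extend the line bundles $\cP(x_0,x)$, $\cP(x_0,\lambda)$ and $\cP(x_0,y)$ from the generic fiber to $V$. For $n,c\geq1$ and $m\in\ZZ$, put
\[
L=\cP(x_0,x)^{n}\otimes\cP(x_0,\lambda)^{m}\otimes\cP(x_0,y)^{-c}.
\]
On the generic fiber, $L=\cP(x_0,nx+m\lambda-cy)$. By Lemma \ref{lem:extend}, the action of $G$ through $(0,c,n)$ lifts to $L$. Likewise, the action through $(1,0,0)$ lifts to a weight one action of the extension $E'=nE_x-cE_y$, which is defined over $\barA\times_B\barA$. Here we use that $\cP(-,\lambda)$ splits over $G$.

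The sheaves $R^ip_*L$ are therefore equivariant of type $(c,n)$, and they carry a weight one action of $E'$. At a geometric point of their support, the fiber is a nonzero representation of the commutative group $E'_{(x,y)}$. An eigenvector gives a character which splits this extension, so $nq(x)=cq(y)$. Thus the support is linked.

Let $\Phi(n,m,c)$ be the component of dimension $\dim\barA$ of
\[
(-1)^h\tau(Rp_*L)=(-1)^hp_*\big(\ch(L)\td(V)\big).
\]
We have shown that it has slope $c/n$. Since $\dim V=\dim\barA+2h$, it is a polynomial of degree at most $2h$ in $(n,m,c)$. By the cohomology of the Poincar\'e bundle \cite[\S13]{Mum70} and Lemma \ref{lem:C}(d), its image in $\sA$ is the cycle $\{nx+m\lambda=cy\}$. Taking $c=1$ proves (a).

Let $\Phi^{\mathrm{top}}(n,c)$ be the homogeneous part of degree $2h$ of $\Phi(n,0,c)$. It is a linear combination of the classes $\Phi(rn,0,rc)$ with $r\geq1$, so it has slope $c/n$. The cycle $\{nx=cy\}$ acts on $H_k$ by $n^kc^{2h-k}$. Hence $\Theta(t):=\Phi^{\mathrm{top}}(1,t)$ satisfies (b).
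\end{proof}

By (a) we can write $[n]=\sum_{k=0}^{2h}n^kw_k$ in $\sA$. By \eqref{eq:comm}, the $w_k$ are orthogonal idempotents with sum $1$. They commute with $\Gal$, and $w_k$ acts as the projector onto $H_k(\barA_z)$.

Part (a) also shows that $t_\lambda$ is unipotent. Put $\eta_\lambda=\log t_\lambda$. Then \eqref{eq:comm} gives
\begin{equation}\label{eq:shift}
\eta_\lambda w_k=w_{k+1}\eta_\lambda,\qquad\ell_\lambda w_k=w_{k-1}\ell_\lambda .
\end{equation}

\begin{proposition}\label{pro:abelian}
\begin{enumerate}[label=(\alph*)]
\item Let $a\in\sL_b(\barA,\ldots,\barA)$ have dimension $\dim Z+u$. If $(w_{k_1}\otimes\cdots\otimes w_{k_s})a\neq0$, then
\[
u\le h\qquad\text{and}\qquad k_1+\cdots+k_s\geq h+u .
\]
\item Grade $\sA$ by giving an element $w_{k'}aw_k$ of degree $e$ the \emph{excess} $k'-k-2e$. No negative excess occurs. The part of excess zero is the semisimple algebra
\[
\sA_0=\bigoplus_k\QQ[\Gal]\,w_k,
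\]
which acts faithfully on $H_*(\barA_z)$. The ideal $\sA_+$ of positive excess is nilpotent and acts by zero.
\item Classes of slope one act on $H_*(\barA_z)$ through $\QQ[\Gal]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Delta_s$ be the small diagonal of $\barA$. We claim that $\sL_b(\barA,\ldots,\barA)$ is spanned by the classes $(a_1\otimes\cdots\otimes a_s)\Delta_s$, where each $a_\nu$ is a monomial in the $w_k$, $\eta_\lambda$, $\ell_\lambda$ and the elements of $\Gal$.

Take a basic class of type $(n_1,\ldots,n_s)$ such that $V$ dominates $Z$. After applying elements of $\Gal$, the generic fiber $V_b$ maps to $A\times_F\cdots\times_FA$, with coordinates $x_1,\ldots,x_s$. By \eqref{eq:link} at the generic point, there are $m\geq1$ and $\lambda_j\in\Lambda$ such that
\begin{equation}\label{eq:orbit}
mn_1x_j=n_j(mx_1)+\lambda_j\qquad\text{on }V_b .
\end{equation}
So $\dim V_b=h$, the torus $T_b$ acts trivially on $V_b$, and each geometric component of $V_b$ is one orbit.

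Let $L$ be an equivariant line bundle on $V_b$ on which $T_b$ acts through $\lambda$. Then $T_b$ acts trivially on $L^{mn_1}\otimes(mx_1)^*L_\lambda^{-1}$. This bundle is therefore linearized for $A$, which has finite stabilizers, so it is torsion.

Now apply $[mn_1]^{\otimes s}$ to the basic class. By \eqref{eq:orbit}, the result is a multiple of
\[
\big(t_{\lambda_1}[n_1]\otimes\cdots\otimes t_{\lambda_s}[n_s]\big)(\ell\otimes1\otimes\cdots\otimes1)\,\Delta_s,
\]
where $\ell$ is a product of operators $\ell_\lambda$. Since $[mn_1]$ is invertible in the span of the $w_k$, the claim follows.

We have $[n]^{\otimes s}\Delta_s=n^{2h}\Delta_s$. So $\Delta_s$ has $u=h$, and all its components have $\sum k_\nu=2h$. By \eqref{eq:shift}, each $\eta_\lambda$ raises $\sum k_\nu$ by one and fixes $u$, while each $\ell_\lambda$ lowers both by one. This proves (a).

For $s=2$, the statement about $\Delta_2$ says that $w_k^t=w_{2h-k}$. So the excess equals $k_1+k_2-2u$, which is the number of factors $\eta_\lambda$ and $\ell_\lambda$. It is additive under composition and bounded for dimension reasons. An element of degree $e$ maps $H_k$ to $H_{k+2e}$, so $\sA_+$ acts by zero. This proves (b).

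For (c), note that if $n_1=n_2$ then \eqref{eq:orbit} defines a union of graphs of translations. Moreover, the line bundles on $V_b$ are homologically trivial.
\end{proof}

\subsection{Reduction to the abelian part}

\begin{proposition}\label{pro:factor}
For admissible varieties $Y_2,\ldots,Y_s$, we have
\[
\sL_b(X,Y_2,\ldots,Y_s)=\sum_O\,(v_O\otimes1\otimes\cdots\otimes1)\,\sL_b(\barA,Y_2,\ldots,Y_s).
\]
In particular, $\sV=\sum_Ov_O\sA$.
\end{proposition}

\begin{proof}
Write $Y=Y_2\times_B\cdots\times_BY_s$. Let $\xi$ be a basic class such that $V$ dominates $Z$. After passing to a generically finite equivariant cover, we may assume that the generic point of $V$ maps to a stratum $O\subset X_F$ and lifts to $\widetilde O$. We argue by induction on $\dim O$. Call a linked class \emph{negligible} if its support over $b$ projects into the image of $\overline O\setminus O$. Negligible classes lie in the right-hand side by induction.

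The torus torsor $\widetilde O\to A$ is the product of the $\Gm$-torsors of equivariant line bundles $L_i$. Extend these to $\barA$, and let $\rho:P\to\barA$ be the fiber product of the bundles $\mathbb P(L_i\oplus\mathcal O)$. It is admissible, with $E$ pulled back from $\barA$.

The closure $\varphi$ of the graph of $\widetilde O\to X$ is a linked correspondence from $P$ to $X$, and $\varphi\circ\rho^*=v_O$. Since $\widetilde O\to O$ is finite, $\varphi$ sends linked classes supported away from $\widetilde O$ to negligible classes. After modifying $V$, we obtain a morphism $V\to P\times_BY$ and a corresponding basic class $\xi'$. By Lemma \ref{lem:C}(c,d), the difference $\xi-\varphi\xi'$ is negligible.

For a bundle $\rho:\mathbb P(L\oplus\mathcal O)\to S$ with sections $s_0,s_\infty$, every class $\zeta$ satisfies
\[
\zeta=\rho^*s_0^*\zeta+s_{\infty*}\rho_*\zeta .
\]
All these operations preserve linked classes. Applying this to each factor of $P$, we can write $\xi'$ as $\rho^*\xi''$ plus linked classes supported at infinity, with $\xi''$ linked. Hence $\xi-v_O\xi''$ is negligible.
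\end{proof}

\subsection{Comparison with homology}

The group $H_m(X_z)$ has Hodge weights at least $-m$. Let $H_m^{\mathrm{pure}}(X_z)$ be its part of Hodge weight $-m$. The next argument is modeled on the computation of the Chow groups of linear varieties in \cite{Tot14}.

\begin{proposition}\label{pro:homology}
The action induces an isomorphism
\[
\sV\otimes_\sA H_*(\barA_z)\xrightarrow{\ \cong\ }H_*^{\mathrm{pure}}(X_z).
\]
In particular, an element of $\sV$ which acts by zero lies in $\sV\sA_+$.
\end{proposition}

\begin{proof}
We first find relations in $\sV/\sV\sA_+$. Let $D\subset A\times_FX_F$ be geometrically irreducible and linked of type $(1,1)$, with image the closure of a stratum $O(D)$. We claim that
\begin{equation}\label{eq:D}
[D]\equiv v_{O(D)}\pmod{\sV\sA_+}.
\end{equation}
By \eqref{eq:link}, $D$ is finite over $X_F$, and its part over $O(D)$ maps onto a single orbit in $A\times A_{O(D)}$. For dimension reasons it is the full preimage of this orbit. So $[D]=v_{O(D)}a$, where the cycle $a\in\sA$ is geometrically an average of graphs of translations. Since $a$ acts as the identity on homology, we have $a\equiv1$ modulo $\sA_+$. This proves \eqref{eq:D}.

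By \eqref{eq:D}, the group $\Gal$ permutes the $v_O$ modulo $\sV\sA_+$. Fix a component $A_z$ of $\barA_z$. By Proposition \ref{pro:factor}, the $v_O$ then give a surjection
\begin{equation}\label{eq:surj}
\bigoplus_O\,[O]\otimes H_*(A_z)\longrightarrow\sV\otimes_\sA H_*(\barA_z).
\end{equation}

Let $\chi$ be a character of the toric part of $O$. It is an invariant trivialization over $\widetilde O$ of an equivariant line bundle $L_\chi\in\operatorname{Pic}^0(A)$. Let $\sum m_DD$ be its divisor on the closure of $\widetilde O$. Each $D$ is finite over $X_F$, and its image has codimension one in $\overline O$ and misses $O$. This image is therefore the closure of a stratum. Put
\[
\partial\chi:=\sum m_D\,[O(D)].
\]
In $\sV$ we have $\sum m_D[D]=v_O\,c_1(L_\chi)\in\sV\sA_+$. By \eqref{eq:D}, all elements $\partial\chi\otimes\alpha$ lie in the kernel of \eqref{eq:surj}.

It remains to show the following for every closed union of strata $Y\subset X_z$: the map
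\[
\bigoplus_{O\subset Y}[O]\otimes H_*(A_z)\to H_*^{\mathrm{pure}}(Y)
\]
is surjective, and its kernel is spanned by the $\partial\chi\otimes\alpha$. Write $Y=Y'\sqcup O$ with $O$ open in $Y$. In Hodge weight $-m$, the long exact sequence reads
\[
\gr_{-m}H_{m+1}(O)\to H_m^{\mathrm{pure}}(Y')\to H_m^{\mathrm{pure}}(Y)\to H_m^{\mathrm{pure}}(O)\to0 .
\]
The ring $H^*(O)=H^*(\widetilde O)$ is an exterior algebra over $H^*(A_z)$ on classes $c_\chi\in H^1$ of Hodge weight two. By Poincar\'e duality, $v_O$ identifies $H_*(A_z)$ with $H_*^{\mathrm{pure}}(O)$. Likewise, the first term of the sequence is spanned by the duals of the classes $c_\chi\cup\alpha$ with $\alpha\in H^*(A_z)$.

The class $\alpha$ extends to the closure of $\widetilde O$, and the boundary of $c_\chi\cap[\widetilde O]$ is the divisor of $\chi$. So the connecting map sends $c_\chi\cup\alpha$, up to sign, to the image of $\partial\chi\otimes(\alpha\cap[A_z])$. Induction on the number of strata proves the isomorphism.

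The last assertion follows because $H_*(\barA_z)$ is a faithful module over the semisimple algebra $\sA_0$.
\end{proof}

\section{Weight decomposition}\label{sec:dec}

\subsection{Construction of the projectors}

Let $R$ be the algebra of linked correspondences of degree zero from $X$ to itself. Let $J\subset R$ be the ideal of elements which act by zero on every $\K_k$. We write $\K_{k,Z}$ for the summand of $\K_k$ with strict support $Z$.

\begin{lemma}\label{lem:nil}
The ideal $J$ is nilpotent.
\end{lemma}

\begin{proof}
A power $J^n$ acts by zero on $R\pi_*\QQ$. By Proposition \ref{pro:homology}, $J^n\sV\subset\sV\sA_+$ for every $Z$. The order of nilpotence of $\sA_+$ is bounded in terms of $\dim X$. So there is an $n'$, independent of $Z$, with $J^{n'}\sV=0$. By Proposition \ref{pro:factor}, $J^{n'}$ maps $\sL_Z(X,X)$ into $\sum_{Z'\subsetneq Z}\sL_{Z'}(X,X)$. Hence $J^{n'(\dim B+1)}$ kills the diagonal.
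\end{proof}

We recall the refined intersection form of de Cataldo--Migliorini \cite{dCM05}. The morphism $i_Z^!\to i_Z^*$ induces
\[
\iota:H_m(X_z)\to H^{2g+2d-m}(X_z).
\]
On a summand of the decomposition theorem, $\iota$ is an isomorphism if the support is $Z$, and is zero otherwise. So $M:=H_*(X_z)/\ker\iota$ is the sum of the stalks of the $\K_{k,Z}$, and $\K_{k,Z}$ appears in degree $m=2g+d-k$.

The map $\iota$ induces a nondegenerate pairing on $M$. After a Tate twist, it is a morphism of mixed Hodge structures whose target has Hodge weights at most $-m$. Hence $H_*^{\mathrm{pure}}(X_z)$ surjects onto $M$.

\begin{lemma}\label{lem:GammaZ}
There is a Laurent polynomial $\Gamma_Z(t)$ with coefficients in $R\cap\sL_Z$ such that, for every $t\in\QQ_{>0}$, the class $\Gamma_Z(t)$ has slope $t$ and acts on $\K_{k,Z}$ by $t^k$.
\end{lemma}

\begin{proof}
Let $v$ be the row vector $(v_O)_O$. By Proposition \ref{pro:homology}, it maps $\bigoplus_OH_*(\barA_z)$ onto $M$. The action of $v^t$ on $H_*(X_z)$ factors through $\iota$ and is adjoint to that of $v$. It is therefore injective on $M$.

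By Proposition \ref{pro:abelian}(c), $v^tv$ acts as a matrix $\phi$ over $\QQ[\Gal]$. This algebra is semisimple, so there is a matrix $\psi$ over it with $\phi\psi\phi=\phi$. We view $\psi$ as a matrix of correspondences of slope one. Then $v\psi v^t$ acts as the identity on $M$.

Define $\Gamma_Z(t)$ as the degree zero component of
\[
v\cdot\operatorname{diag}\big(t^{2\delta+d-2e_O}\,\Theta(t)\big)_O\cdot\psi\,v^t .
\]
The correspondence $v_O$ maps $H_j(\barA_z)$ to degree $m=j+2e_O$. On this subspace the diagonal matrix acts by $t^{2\delta+d-2e_O+2h-j}=t^{2g+d-m}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}(a)]
The class $\Gamma_Z(t)$ acts by zero on $\K_{k,Z'}$ unless $Z'\subset Z$. Let $Z$ run through the finitely many supports of $R\pi_*\QQ$, and define inductively
\[
\epsilon_Z=\Big(1-\sum_{Z'\subsetneq Z}\epsilon_{Z'}\Big)\Gamma_Z(1),\qquad\Gamma'(t)=\sum_Z\epsilon_Z\,\Gamma_Z(t).
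\]
Then $\epsilon_Z$ has slope one and acts on $\K_k$ as the projector onto $\K_{k,Z}$. The class $\Gamma'(t)$ has slope $t$ and acts on $\K_k$ by $t^k$. We now correct $\Gamma'$ so that it becomes multiplicative in $t$.

Let $R'\subset R$ be the subalgebra generated by the coefficients of $\Gamma'$. It is finitely generated, and finite-dimensional modulo the nilpotent ideal $J\cap R'$. So it is finite-dimensional. Let $J_1$ be the subalgebra of classes of slope one in $J\cap R'$, and consider the closed $\QQ$-subvariety
\[
H=\{(t,\Gamma'(t)u):t\in\Gm,\ u\in1+J_1\}\subset\Gm\times R'^\times .
\]

For $t\in\QQ_{>0}$ we have $\Gamma'(1/t)\Gamma'(t)\in1+J_1$, so $\Gamma'(t)^{-1}$ has slope $1/t$. Hence the rational points of $H$ over $t$ are exactly the elements of $R'$ which have slope $t$ and act on each $\K_k$ by $t^k$. As $t$ varies, these points form a Zariski dense subgroup. Therefore $H$ is an algebraic group.

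It is an extension of $\Gm$ by the unipotent group $1+J_1$, so it splits over $\QQ$. A splitting is a homomorphism $t\mapsto\Gamma_t=\sum_kt^k\w_k$. Its coefficients are orthogonal projectors with sum $1$, and $\w_k$ is the identity on $\K_k$ and zero on the other $\K_i$. If $\pi$ is flat, then $\K_k=0$ for $k\notin[0,2g]$. The corresponding projectors lie in $J$, so they vanish.

It remains to compare $\Gamma_N$ with $\graph^t$ over $B^\circ$. There $\Gamma_N$ is a combination of components of $\{m(x-Ny)=0\}$, for some $m\geq1$. Pushforward along multiplication by $m$ on both factors is injective on Chow groups \cite{DM91}. It maps each component to a multiple of the transposed graph. So $\Gamma_N$ is a multiple of $\graph^t$ over $B^\circ$, and the action on $\K_0$ shows that the multiple is one.
\end{proof}

\subsection{Weight vanishing}

We say that an idempotent $p\in R$ has \emph{weight} $i$ if its image on $R\pi_*\QQ$ is concentrated in perverse degree $i+\dim B$. By Verdier duality, $p^t$ then has weight $2g-i$.

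Fix $Z$ again. An element $v\in\sV$ has \emph{bidegree} $(e,k)$ if it has degree $e$ and $v=vw_k$. Its \emph{total degree} is $2e+k$. A \emph{$p$-generator} is an element $v=pv$ which has a bidegree and acts nontrivially on homology.

\begin{lemma}\label{lem:gen}
Let $p$ have weight $2g-j$. The $p$-generators generate the $\sA$-module $p\sV$, and they have total degree at most $j+d$. An element of $p\sV$ of total degree $j+d$ which acts by zero is zero.
\end{lemma}

\begin{proof}
The first statement follows from Proposition \ref{pro:homology} and the nilpotence of $\sA_+$.

A $p$-generator has nonzero image in $pH_{2e+k}(X_z)$. This space is dual to the stalk $p^tH^{2e+k}(X_z)$. Since $p^t$ has weight $j$, the support condition for perverse sheaves gives $2e+k\le j+d$.

Right multiplication by $\sA_+$ strictly lowers the total degree. So $p\sV\sA_+$ vanishes in total degree $j+d$, and Proposition \ref{pro:homology} gives the last statement.
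\end{proof}

\begin{proposition}\label{pro:key}
Let $X_1,\ldots,X_s$ be toroidal abelian fibrations under $G$, with idempotents $p_1,\ldots,p_s$ as above. Let $\gamma\in\sL_b(X_1,\ldots,X_s)$ have dimension $\dim B+n$. Then $(p_1\otimes\cdots\otimes p_s)\gamma$ is a sum of classes
\[
(v_1\otimes\cdots\otimes v_s)\,a,\qquad a\in\sL_b(\barA,\ldots,\barA).
\]
Here each $v_\nu$ is a $p_\nu$-generator, and their bidegrees $(e_\nu,k_\nu)$ satisfy
\begin{equation}\label{eq:key}
\sum_\nu(2e_\nu+k_\nu)\geq2(n+d),\qquad\sum_\nu(e_\nu+k_\nu)\geq n+d+h .
\end{equation}
\end{proposition}

\begin{proof}
Apply Proposition \ref{pro:factor} to each factor, and then Lemma \ref{lem:gen}. This gives such a sum in which $a$ has dimension $\dim Z+u$, where $u+\sum e_\nu=n+d$. For a nonzero term, Proposition \ref{pro:abelian}(a) gives $\sum k_\nu\geq h+u\geq2u$.
\end{proof}

\begin{corollary}\label{cor:vanish}
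Let $p_\nu$ have weight $2g-j_\nu$. Let $\gamma\in\sL_{Z_0}(X_1,\ldots,X_s)$ have dimension $\dim B+n$, and suppose that $(p_1\otimes\cdots\otimes p_s)\gamma\neq0$. Then for some irreducible $Z\subset Z_0$ there are $p_\nu$-generators satisfying \eqref{eq:key}. In particular,
\[
j_1+\cdots+j_s\geq2n+(2-s)\codim Z .
\]
\end{corollary}

\begin{proof}
Suppose that there is no such $Z$. In dimension $\dim B+n$, the operator $p_1\otimes\cdots\otimes p_s$ then maps $\sL_Z$ into $\sum_{Z'\subsetneq Z}\sL_{Z'}$ for every $Z\subset Z_0$. So a power of it kills $\gamma$. This is a contradiction, because the operator is idempotent. The inequality follows from \eqref{eq:key} and Lemma \ref{lem:gen}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dec}(b), (c) and (d)}

\begin{proof}[Proof of (b)]
Let $\gamma$ be a linked correspondence of degree zero from $X$ to $X'$. Let $p$ and $p'$ be idempotents on $X$ and $X'$, of weights $i$ and $k$. We have $p'\gamma p=(p^t\otimes p')\gamma$. Apply Corollary \ref{cor:vanish} with $n=g$, $j_1=i$ and $j_2=2g-k$. It shows that
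\[
p'\gamma p=0\qquad\text{if }k>i .
\]
So $\gamma$ preserves the filtrations. The projectors of any family as in (a) are linear combinations of the $\Gamma_N$, hence linked. Taking for $\gamma$ the diagonal shows that any two such families define the same filtration.
\end{proof}

\begin{proof}[Proof of (c)]
Put $p=\w_k$. We must show that an element $\gamma\in pRp$ which acts by zero on $R\pi_*\QQ$ is zero. Write $\gamma=\sum_Z\gamma_Z$ as a finite sum, with $\gamma_Z\in p(R\cap\sL_Z)p$. Let $Z$ be maximal among the sets which occur. By Noetherian induction, it suffices to show that $\gamma_Z$ vanishes in $\sL_b$. The other summands vanish near $z$, so $\gamma_Z^t$ acts by zero on $H_*(X_z)$.

Apply Proposition \ref{pro:key} with $n=g$, $j_1=k$ and $j_2=2g-k$. Both bounds of Lemma \ref{lem:gen} must be attained. So, in $\sL_b$, every element of $p(R\cap\sL_Z)p$ is a sum of terms
\begin{equation}\label{eq:top}
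v\,a\,v'^{\,t},
\end{equation}
where $v\in p\sV$ has total degree $2g-k+d$, and $v'\in p^t\sV$ has total degree $k+d$.

The element $\epsilon=p\,\Gamma_Z(1)\,p$ is the identity on $\K_{k,Z}$, hence on $pH_{2g-k+d}(X_z)$. By Lemma \ref{lem:gen}, $\epsilon v=v$ for every $v$ as in \eqref{eq:top}. Expanding $\gamma_Z$ in the form \eqref{eq:top} gives $\epsilon\gamma_Z=\gamma_Z$.

The same lemma gives $\gamma_Z^tv'=0$ for every $v'$ as in \eqref{eq:top}. Expanding $\epsilon$ in the form \eqref{eq:top} gives $\epsilon\gamma_Z=0$. Hence $\gamma_Z=0$ in $\sL_b$.

It follows that the classes $p\,\epsilon_Z\,p$ are orthogonal projectors which decompose $\gr_k^Wh(X)$ by supports. Finally, $\graph^t$ acts on $\K_{k,B}$ by $N^k$, since it does so over $B^\circ$.
\end{proof}

\begin{proof}[Proof of (d)]
The $\Gamma_N$ restrict to a family as in (a) over $U$. The surjection $\CH^*(X)\to\CH^*(X_U)$ commutes with the projectors, which proves the first claim. For $\X_g'\to\A_g'$, the family $\Gamma_N=\graph^t$ satisfies (a) by \cite[Theorem 2(a,b)]{BFIM}. The second claim now follows from (b).
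\end{proof}

\section{Multiplicativity}\label{sec:mult}

In this section $\pi$ is flat. The following bound uses the cap product with the homology of $G$, as in Ng\^o's support theorem \cite[\S7]{Ngo10}.

\begin{lemma}\label{lem:flat}
If $p$ has weight $2g-j$, then every $p$-generator of bidegree $(e,k)$ satisfies $e+k\le j$.
\end{lemma}

\begin{proof}
Let $P_iH^*(X_z)$ be the stalk of ${}^p\tau_{\le i+\dim B}R\pi_*\QQ$. We have $e\le g$, since $\dim X_z=g$. For $i<e$, relative hard Lefschetz identifies $\gr_i^PH^{2e}(X_z)$ with a subquotient of $H^{2e+2g-2i}(X_z)=0$. Hence
\begin{equation}\label{eq:HL}
P_{e-1}H^{2e}(X_z)=0 .
\end{equation}

A loop in $G_z$ extends to a family of loops over a small ball $U$ around $z$. It acts through a map $S^1\times X_U\to X_U$ over $U$, which gives a morphism $R\pi_*\QQ\to R\pi_*\QQ[-1]$ on $U$. So the action of $H_1(G_z)$ on $H^*(X_z)$ maps $P_i$ to $P_{i-1}$. Its adjoint is the Pontryagin product on homology. By \eqref{eq:HL}, the subspace
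\[
Q:=\big(\textstyle\bigwedge^kH_1(G_z)\big)*H_{2e}(X_z)
\]
annihilates $P_{e+k-1}H^*(X_z)$.

The correspondences $v_O$ are $G$-invariant, so they commute with Pontryagin products. We also have $H_k(\barA_z)=\big(\bigwedge^kH_1(G_z)\big)*H_0(\barA_z)$. By Propositions \ref{pro:abelian}(b) and \ref{pro:factor}, the image of a $p$-generator of bidegree $(e,k)$ therefore lies in $Q$.

This image is a nonzero subspace of $pH_*(X_z)$. So it pairs nontrivially with $p^tH^*(X_z)\subset P_jH^*(X_z)$. Hence $j\geq e+k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
(a) Let $\Delta_{s+1}$ be the small diagonal of $X$. The component of the product from $h_{i_1}(X)\otimes\cdots\otimes h_{i_s}(X)$ to $h_i(X)$ is the class
\[
(\w_{i_1}^t\otimes\cdots\otimes\w_{i_s}^t\otimes\w_i)\,\Delta_{s+1}.
\]
Suppose that it is nonzero. Corollary \ref{cor:vanish} with $n=g$ gives a subvariety $Z$ and generators satisfying \eqref{eq:key}. By Lemma \ref{lem:flat},
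\[
i_1+\cdots+i_s+(2g-i)\ \geq\ \sum_\nu(e_\nu+k_\nu)\ \geq\ g+d+h\ =\ 2g-(\delta-d)\ \geq\ 2g-\varepsilon .
\]
Thus $i\le i_1+\cdots+i_s+\varepsilon$.

For (b) and (c) we use Corollary \ref{cor:vanish} with $s=1$. It shows that every invariant subvariety $Y\subset X$ satisfies
\begin{equation}\label{eq:inv}
[Y]\in W_{2\codim Y-\codim\pi(Y)}\,\CH^*(X).
\end{equation}
We also use that $W_k$ maps to the perverse filtration $P_kH^*(X)$. By Verdier duality, $\pi_*(P_i\cup P_j)=0$ whenever $i+j<2g$.

(b) Take a toroidal family of abelian surfaces over a projective curve, with a totally degenerate fiber having simple normal crossings \cite{Kun98}. Let $D_0,D_1,D_2$ be three components of this fiber through a common point. Let $X\to B$ be the product of $m$ copies of the family, so that $g=2m$ and $\varepsilon=m$.

By \eqref{eq:inv}, the classes $\alpha_\nu=[D_\nu\times\cdots\times D_\nu]$ lie in $W_m$. Their product has positive degree. Since $(3m-1)+m<2g$, we get $\alpha_0\cup\alpha_1\notin W_{3m-1}$.

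(c) If $\varepsilon=0$, apply (a). The torus rank of a cone is at most the sum of the torus ranks of its rays. So if $\varepsilon>0$, some boundary divisor of $B$ has torus rank $r\geq2$. A closed stratum of the fiber over its generic point has dimension $g-r$. It lies on $r+1$ distinct boundary divisors $D_0,\ldots,D_r$ of $X$.

Let $\eta$ be an ample class on $X$. Then $\pi_*(\eta^{g-r}D_0\cdots D_r)$ is a nonzero effective divisor, so it is nonzero in $H^2(B)$. Since $\eta^{g-r}\in P_{2g-2r}H^*(X)$, we get $D_0\cdots D_r\notin W_{2r-1}$. On the other hand, each $D_\nu$ lies in $W_1$ by \eqref{eq:inv}, and $r+1\le2r-1$. So $W_\bullet$ is not multiplicative.
\end{proof}

\section{The closure of the graph}\label{sec:graph}

\subsection{Proof of Theorem \ref{thm:graph}(a)}

All boundary divisors of $B$ have torus rank one, so $\varepsilon=0$. Call $b\in B$ \emph{critical} if $\delta(b)=\codim\overline{\{b\}}$. We proceed in four steps.

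\emph{Step 1. Near a critical point $b$, the group $G$ is open in $X$, and $G_b$ is dense in $X_b$.} The point $b$ is generic in the stratum of a cone $\sigma$. The rays of $\sigma$ are rank one forms $\rho_i=u_i\otimes u_i$, where $u_1,\ldots,u_d$ are linearly independent cocharacters of $T_{\bar b}$.

By flatness, each ray of the fan of $X$ above $\sigma$ lies over some $\rho_i$. It is therefore a ray $(\rho_i,ku_i)$ of Mumford's fan, with $k\in\ZZ$. A cone contains at most two rays over each $\rho_i$, and they are consecutive. The maximal cones have dimension $2d$, so they contain two such rays for every $i$. Since $X$ is smooth, the $u_i$ form a basis of the cocharacter lattice. Thus the fan over $\sigma$, with its period lattice, is the product of $d$ copies of Mumford's fan. The claim follows.

\emph{Step 2. All summands of $R\pi_*\QQ$ have support $B$.} This is a case of Ng\^o's support theorem, and we give a direct argument. Let $Z\neq B$ be a support. By the proof of Lemma \ref{lem:GammaZ}, some $v_{O'}^tv_O$ acts by a nonzero element of $\QQ[\Gal]$. Its degree $e_O+e_{O'}-d-\delta$ is then zero.

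Since $e_O,e_{O'}\le\delta\le d$, the point $b$ is critical and $O=O'=G_{\bar b}$. Evaluating on $H_{2h}(\barA_z)$ gives $\iota[X_z]\neq0$. But $X_z$ is the preimage of a point in a slice of positive dimension, so $\iota[X_z]=0$. This is a contradiction.

\emph{Step 3. We have $[\overline{\tau_{N'}}]\circ\graph=[\overline{\tau_{NN'}}]$.} The composition is represented by a cycle of dimension $\dim X$ on the image $S$ of $\overline{\tau_N}\times_X\overline{\tau_{N'}}$. It has the required form over $B^\circ$. Since $S$ is linked, the fibers of the first projection $S_b\to X_b$ have dimension at most $\delta(b)$.

Consider a component of the cycle whose generic point maps to $b$. It has dimension at most $\dim\overline{\{b\}}+g+\delta(b)$. So $b$ is critical, and the component dominates $X_b$ with fibers of dimension $\delta(b)$. By Step 1, $S$ is a graph over the dense subset $G_b\subset X_b$. Hence $\delta(b)=0$, and $b$ is the generic point of $B$.

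\emph{Step 4. Conclusion.} By Step 2 and Theorem \ref{thm:dec}(b,c), $\graph^t$ preserves $W_\bullet$ and acts on $\gr_k^W$ by $N^k$. In particular, $[\overline{\tau_2}]^t$ is diagonalizable, and its eigenspaces split $W_\bullet$. By Step 3, every $\graph^t$ preserves these eigenspaces, so it acts on the $k$-th one by $N^k$. This proves (i) and (ii). Statement (iii) is Theorem \ref{thm:mult}(a) with $\varepsilon=0$. \qed

\subsection{Proof of Theorem \ref{thm:graph}(b)}

Let $\mathcal E\to C$ be a semistable elliptic surface with a section and with an irreducible nodal fiber. Near the node $P$ of this fiber we use Tate coordinates $(u,v)$, in which the nearby fibers are $\Gm/(uv)^{\ZZ}$ with coordinate $u$. On $\mathcal E\times\mathcal E$, consider the ideal
\[
I=(u_1,\ u_2,\ v_1v_2,\ v_1^3,\ v_2^3),
\]
which is cosupported at $(P,P)$. Let $X$ be a projective toroidal resolution of its blowup, with $I\mathcal O_X=\mathcal O_X(-D)$. This is a toroidal abelian fibration over $B=C\times C$, and it contains $G$ as an open subset.

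Let $o$ be the unit section, and let $Y\subset\overline{\tau_N}$ be its preimage under the second projection. The action map $G\times_BY\to\overline{\tau_N}$ is \'etale, because multiplication by $N$ on $G$ is. So $Y$ is reduced, and all its components dominate $B$. Hence $\graph^t(o)$ is the class of the closure of the $N$-torsion. It follows that
\[
a(N):=-\deg\big(D^2\cup\graph^t(o)\big)
\]
is the Samuel multiplicity of $I$ on the closure of the $N$-torsion in $\mathcal E\times\mathcal E$ \cite[\S4.3]{Ful98}.

Near $P$, the closure of the $N$-torsion of $\mathcal E$ is the union of the curves $u^{N-i}=v^i$ for $0<i<N$. The $i$-th curve has $c=\gcd(i,N)$ branches. On each of them, $u$ and $v$ vanish to orders $i/c$ and $(N-i)/c$. The ideal $(s^p,t^{p'},s^rt^{r'})\subset\mathbb C[[s,t]]$ has multiplicity $\min(pp',\,pr'+p'r)$. Summing over pairs of branches gives
\[
a(N)=N^2\sum_{0<i,j<N}f\Big(\frac iN,\frac jN\Big),
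\]
where
\[
p(x)=\min\big(x,3(1-x)\big),\qquad f(x,y)=\min\big(p(x)p(y),\ p(x)(1-y)+p(y)(1-x)\big).
\]
Thus $a(N)/N^4$ converges to the integral of $f$ over $[0,1]^2$.

Outside $[0,3/4]^2$, the function $f$ is given by rational polynomials on finitely many rational rectangles. This region contributes a rational number. On $[0,3/4]^2$ we have $f=xy-\max(0,\,3xy-x-y)$, and
\[
\iint_{[0,3/4]^2}\max(0,\,3xy-x-y)\,dx\,dy=\int_{3/5}^{3/4}\frac{(5x-3)^2}{32(3x-1)}\,dx\ \in\ \QQ+\frac1{27}\log\frac54 .
\]
So the limit of $a(N)/N^4$ is irrational. If $\graph$ agreed with a polynomial on an infinite set, then $a(N)$ would agree there with a polynomial with rational coefficients. The limit would then be rational, which is a contradiction.

It remains to make the family flat. Apply semistable reduction in relative dimension two \cite{AK00,Kar00} to the toroidal morphism $X\to B$. It consists of projective toroidal modifications and a normalized base change along a Kawamata cover. It therefore produces a flat toroidal abelian fibration $X'\to B'$ with a generically finite map to $X\to B$. The class $\graph$ for $X'$ pushes forward to $\deg(B'/B)$ times the class $\graph$ for $X$. Hence it does not agree with a polynomial on any infinite set either. \qed

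\end{document}
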